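\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage{etoolbox}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\AtEndEnvironment{remark}{\null\hfill$\Diamond$}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\PP}{\textup{PP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[The near-ring of automata over a group]{The ideals and radicals of the near-ring\\ of automata over an arbitrary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

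\begin{abstract}
A group $G$ is a $J$-group if the functional equation $f(xk)=xf(x)$ has a solution. These groups were singled out because the Jacobson radical of the near-ring of input-output automata over them can be computed. We compute it for every group. The radicals $\J_0$, $\J_{1/2}$, $\J_1$ and $\J_2$ all equal the kernel of the amnesiac map, and this ideal is generated by the delaying automata if and only if $|G|\ne2$. More generally, we describe all left ideals and all ideals of the near-ring. The lattice of ideals is the same for all groups with more than two elements. Our results also hold for finite-state automata and for the $1$-Lipschitz maps of any complete filtered group. Finally, we consider continuous solutions of the equation. We disprove a conjecture of Dahmen by showing that the identity components of compact $J$-groups are precisely the compact connected abelian groups, and we reduce the classification of Lie $J$-groups to the discrete case.
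\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Input-output automata whose alphabet is a group can be added and composed, so they form a near-ring. The notion of a $J$-group came out of the search for its radical.

\begin{definition}\label{D:PP}
Let $G$ be a non-trivial group, written additively but not necessarily abelian. The near-ring $\PP(G)$ consists of the maps $f\colon G^\NN\to G^\NN$ with $f(0)=0$ such that the $i$th entry of $f(x)$ depends only on $x_1,\dots,x_i$. We call $f$ \emph{delaying} if this entry depends only on $x_1,\dots,x_{i-1}$. Let $K$ be the ideal generated by the delaying maps. Let $H$ be the ideal of those $f$ for which $f(x)$ starts with $i$ zeros whenever $x$ starts with $i-1$ zeros.
\end{definition}

The elements of $\PP(G)$ are the zero-preserving Mealy machines over $G$, and $H$ is the kernel of the \emph{amnesiac map} of Boykett and Wendt~\cite{BW}. They proved that $K\subseteq\J_2(\PP(G))\subseteq H$. They also proved that both inclusions are equalities if there are $k\in G$ and $f\colon G\to G$ with
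\begin{equation}\label{E:J}
  f(x+k)-f(x)=x\qquad\text{for all $x\in G$.}
\end{equation}
Bernhardt, Boykett, Devillers, Flake and Glasby~\cite{BBDFG} call such a group a \emph{$J$-group} with \emph{witness} $k$. They showed that large classes of $p$-groups are $J$-groups, whereas the finite groups of even order and the non-abelian group of order $21$ are not. This leaves the radical undetermined for many groups, starting with the group of order~$2$. The first part of the following question is from the last section of~\cite{BW}, and the second is from~\cite[\S1]{BBDFG}.

\begin{question}\label{Q}
What are $\J_2(\PP(G))$ and the other radicals of $\PP(G)$ when $G$ is an arbitrary group? If $K=\J_2(\PP(G))=H$, must $G$ be a $J$-group?
\end{question}

We answer both parts by determining the whole ideal structure of $\PP(G)$. There are three steps (Theorems~\ref{T:left},~\ref{T:ideals} and~\ref{T:radical}). First, we describe the left ideal generated by finitely many automata $f_1,\dots,f_s$. If $|G|\ge3$, it contains $g$ exactly when, on every input, the output of $g$ stays zero for as long as the outputs of all the $f_r$ do. If $|G|=2$, there is one further condition. Second, we identify the ideals of $\PP(G)$ with the filters of an explicit lattice. For $|G|\ge3$ this is the lattice of non-decreasing functions $\nu\colon\NN\to\NN\cup\{\infty\}$ with $\nu(i)\ge i$, and so it does not depend on~$G$. Third, we prove for \emph{every} non-trivial group $G$ that
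\[
  \J_0(\PP(G))=\J_{1/2}(\PP(G))=\J_1(\PP(G))=\J_2(\PP(G))=H,
\]
and that $K=H$ if and only if $|G|\ne2$. We also find the prime and nil radicals, which are strictly smaller than $H$. The same results hold for finite-state automata (Theorem~\ref{T:finite}).

The proofs are elementary. Boykett and Wendt use~\eqref{E:J} to write each element of $H$ as a difference $n(m+d)-nm$ with $d$ delaying. We keep this idea, but observe that a sum of three such differences can always replace a solution of~\eqref{E:J} when $|G|\ge3$. A separate argument, which uses the odd and even time steps alternately, works for all $G$. We prove nothing new about which finite groups are $J$-groups. Our results show that the radical does not depend on this.

We work with the near-ring of zero-preserving maps that respect a descending chain of normal subgroups. For a \emph{finite} group and a chain whose factors have order at least~$3$, the ideals of this near-ring were found by Aichinger, Cannon, Ecker, Kabza and Neuerburg~\cite{ACEKN}: they are intersections of Noetherian quotients. Theorem~\ref{T:ideals} treats infinite chains, infinite factors and factors of order~$2$, and then other ideals appear (Remark~\ref{R:many}). That order~$2$ is exceptional is familiar from the theorem on the simplicity of the near-ring of all maps on a group, see~\cite[Chapter~7]{Pilz}.

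The equation has also been studied for topological groups, with $f$ continuous. Dahmen~\cite{D} proved that a compact abelian metrizable $J$-group is profinite, and conjectured that every compact $J$-group is profinite \cite[Question~1]{D}. This is false. Theorem~\ref{T:compact} says that a compact connected group is the identity component of a compact $J$-group if and only if it is abelian. It also shows that the conjecture does hold when the group of components has odd order. Theorem~\ref{T:Lie} determines the witnesses of a Lie group in terms of those of its group of components. The connected case is due to Dahmen and Neeb, see~\cite{D}.

Section~\ref{S2} contains our substitute for~\eqref{E:J} and sets up the notation. Left ideals are treated in Section~\ref{S3}, and ideals and radicals in Section~\ref{S4}. Section~\ref{S5}, on topological groups, can be read independently.

\section{Piecewise witnesses}\label{S2}

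Groups are written additively until Section~\ref{S5}, and $M_0(A)$ denotes the near-ring of zero-preserving maps of a group $A$. The obstruction to solving~\eqref{E:J} is that the equations on a finite coset of $\langle k\rangle$ close up into a cycle. We remove it by dropping one equation from each cycle and using three functions instead of one.

\begin{lemma}\label{L:three}
Let $A$ be a group with $|A|\ge3$, and let $0\ne k\in A$. Then there are $a_t,h_t\in M_0(A)$, for $t=1,2,3$, such that
\[
  z=\sum_{t=1}^3\bigl(h_t(a_t(z)+k)-h_t(a_t(z))\bigr)\qquad\text{for all $z\in A$.}
\]
\end{lemma}

\begin{proof}
If $k$ has infinite order, let $S=A$. Otherwise let $S$ be obtained from $A$ by deleting one non-zero element from each coset $u+\langle k\rangle$. The edges $(u,u+k)$ with $u\in S$ form a disjoint union of paths. Hence for every $\delta\colon S\to A$ there is an $h\in M_0(A)$ with $h(u+k)-h(u)=\delta(u)$ for all $u\in S$.

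We have $0\in S$ and $|S|\ge2$. If $A$ is finite, then $2|S|\ge|A|$ and so $3(|S|-1)\ge|A|-1$. If $A$ is infinite, then $|S|=|A|$. In both cases $A\setminus\{0\}$ is a disjoint union of sets $B_1,B_2,B_3$ that admit injections $a_t\colon B_t\to S\setminus\{0\}$. Put $a_t(z)=0$ for $z\notin B_t$. Choose $\delta_t\colon S\to A$ with $\delta_t(0)=0$ and $\delta_t(a_t(z))=z$ for $z\in B_t$, and let $h_t$ correspond to $\delta_t$. The $t$th summand is then $z$ if $z\in B_t$, and is $0$ otherwise.
\end{proof}

Throughout Sections~\ref{S2}--\ref{S4} we fix a group $V$ with normal subgroups
\[
  V=V_1>V_2>V_3>\cdots
\]
such that the natural map $V\to\varprojlim V/V_j$ is an isomorphism. Write $A_j=V_j/V_{j+1}$ and $V_\infty=0$. For $x\in V$ let $v(x)$ be the largest $j\le\infty$ with $x\in V_j$. Choose a transversal containing $0$ for $V_{j+1}$ in $V_j$, identify it with $A_j$, and fix a non-zero element $c_j$ of it. Every $x\in V$ is uniquely a convergent sum $x_1+x_2+\cdots$ with $x_j$ in the $j$th transversal. We call $x_j$ the $j$th \emph{digit} of $x$. Two elements are congruent modulo $V_j$ precisely when their first $j-1$ digits agree.

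\begin{definition}\label{D:N}
A map defined on a subset of $V$ is \emph{compatible} if it preserves congruence modulo each $V_j$. Let $N$ be the near-ring of compatible maps $f\colon V\to V$ with $f(0)=0$. We call $f\in N$ \emph{delaying} if $x\equiv y\pmod{V_j}$ implies $f(x)\equiv f(y)\pmod{V_{j+1}}$ for all $j$. Let $K$ be the ideal generated by the delaying maps, and let
\[
  H=\{f\in N\mid f(V_j)\subseteq V_{j+1}\text{ for all $j$}\}.
\]
\end{definition}

\begin{example}
Let $V=G^\NN$ and let $V_j$ consist of the sequences that start with $j-1$ zeros. Then $A_j\cong G$ and $N=\PP(G)$, and we recover Definition~\ref{D:PP}. If $V$ is the group of $p$-adic integers and $V_j=p^{j-1}V$, then $N$ is the near-ring of $1$-Lipschitz maps that fix~$0$.
\end{example}

Our terminology for near-rings is that of~\cite{Pilz}. A \emph{left ideal} is a normal subgroup $L$ of $(N,+)$ with $n(m+l)-nm\in L$ for all $m,n\in N$ and $l\in L$. Taking $m=0$ shows that $NL\subseteq L$. A left ideal is an \emph{ideal} if also $LN\subseteq L$. We write $L(f_1,\dots,f_s)$ for the left ideal generated by $f_1,\dots,f_s$.

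We shall need two ways of constructing elements of $N$.

\begin{lemma}\label{L:make}
\begin{enumerate}[{\rm (a)}]
\item Given $\varphi_j\in M_0(A_j)$ for all $j$, the map $x\mapsto\varphi_1(x_1)+\varphi_2(x_2)+\cdots$ lies in $N$ and induces $\varphi_j$ on $A_j$. Hence $N/H\cong\prod_jM_0(A_j)$.
\item Suppose that $f(V_i)\subseteq V_i$ for all $i$, and that $f$ is compatible on each of the sets $\{x\mid v(x)=i\}$. Then $f\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)~The first statement is clear from the digits. Each element of $N$ induces a zero-preserving map on each $A_j$. This defines a homomorphism $N\to\prod_jM_0(A_j)$ with kernel $H$, and we have just seen that it is surjective.

(b)~We have $f(0)\in\bigcap_iV_i=0$. If $x\equiv y\pmod{V_j}$, then either $v(x)=v(y)$, or both $x$ and $y$ lie in $V_j$. In each case $f(x)\equiv f(y)\pmod{V_j}$.
\end{proof}

Suppose that $|A_j|=2$, that $C$ is a coset of $V_j$, and that $f\in N$ maps $C$ into $V_j$. Then $f$ induces a map
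\[
  f^C\colon C/V_{j+1}\to A_j
\]
between two sets of size~$2$. The maps from $C/V_{j+1}$ to $A_j$ form a vector space of dimension~$2$ over the field with two elements.

\begin{lemma}\label{L:two}
Let $|A_j|=2$, let $C$ be a coset of $V_j$, and let $l,m,n\in N$ with $l(C)\subseteq V_j$. Then $(m+l-m)^C=l^C$, and $(n(m+l)-nm)^C$ is either $0$ or $l^C$.
\end{lemma}

\begin{proof}
The first claim holds because $A_j$ is central in $V/V_{j+1}$. For the second, note that $m(C)$ and $(m+l)(C)$ lie in a single coset $C'$ of $V_j$, and that $n(C')$ lies in a single coset $C''$. The induced map $C'/V_{j+1}\to C''/V_{j+1}$ is either constant or bijective. These two cases give $0$ and $l^C$ respectively.
\end{proof}

\section{Left ideals}\label{S3}

In this section we decide when $g\in L(f_1,\dots,f_s)$. A left ideal need not be closed under infinite sums, so $g$ cannot be built one digit at a time. All digits must be produced at once by a finite expression. We begin with the case where $g$ always starts later than $f$. The idea is to let $f$ send a signal in a position that $g$ leaves empty.

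\begin{lemma}\label{L:strict}
Let $f,g\in N$. Suppose that $g(x)=0$ whenever $f(x)=0$, and that $v(g(x))>v(f(x))$ whenever $f(x)\ne0$. Then $g\in L(f)$.
\end{lemma}

\begin{proof}
For $\varepsilon\in\{0,1\}$ define maps $\pi_\varepsilon,\sigma_\varepsilon,\tau_\varepsilon$ that fix $0$ and act as follows on an element $y$ with $v(y)=j<\infty$:
\[
\begin{array}{llll}
  \pi_\varepsilon(y)=y,&\quad\sigma_\varepsilon(y)=c_{j+1},&\quad\tau_\varepsilon(y)=0&\qquad\text{if $j\equiv\varepsilon\pmod2$,}\\[2pt]
  \pi_\varepsilon(y)=0,&\quad\sigma_\varepsilon(y)=c_j,&\quad\tau_\varepsilon(y)=y-c_j&\qquad\text{if $j\not\equiv\varepsilon\pmod2$.}
\end{array}
\]
They lie in $N$ by Lemma~\ref{L:make}(b). Put $a=\pi_\varepsilon g$ and $l=\sigma_\varepsilon f$, so that $l\in L(f)$. We claim that
\begin{equation}\label{E:signal}
  a=\tau_\varepsilon(a+l)-\tau_\varepsilon a .
\end{equation}
Both sides vanish at $x$ if $f(x)=0$. Suppose that $v(f(x))=j<\infty$. Then $l(x)=c_i$, where $i\in\{j,j+1\}$ and $i\not\equiv\varepsilon\pmod2$. Either $a(x)=0$, or $v(a(x))$ is greater than $j$ and congruent to $\varepsilon$. In both cases $v(a(x))>i$ and $\tau_\varepsilon(a(x))=0$. Therefore $v(a(x)+c_i)=i$, and $\tau_\varepsilon(a(x)+c_i)=a(x)$. This proves~\eqref{E:signal}. Hence $\pi_0g$ and $\pi_1g$ lie in $L(f)$, and so does their sum $g$.
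\end{proof}

Lemma~\ref{L:three} lets $g$ start at the same time as $f$, except at factors of order~$2$.

\begin{lemma}\label{L:weak}
Let $f,g\in N$. Suppose that $v(g(x))\ge v(f(x))$ for all $x$, with strict inequality whenever $v(f(x))=j<\infty$ and $|A_j|=2$. Then $g\in L(f)$.
\end{lemma}

\begin{proof}
For each $j$ with $|A_j|\ge3$, apply Lemma~\ref{L:three} to $A_j$ with $k=c_j$. If $|A_j|=2$, take the six maps to be zero. By Lemma~\ref{L:make}(a) these maps are induced by elements $a_t,h_t\in N$. Define $e\in N$ by $e(0)=0$ and $e(y)=c_{v(y)}$ for $y\ne0$. Then
\[
  g'=\sum_{t=1}^3\bigl(h_t(a_tg+ef)-h_ta_tg\bigr)
\]
lies in $L(f)$. If $f(x)=0$, then $g(x)=g'(x)=0$. If $v(f(x))=j<\infty$, then $g(x)\in V_j$ and $ef(x)=c_j$, so $g'(x)$ can be computed modulo $V_{j+1}$ inside $A_j$. We get $g'(x)\equiv g(x)\pmod{V_{j+1}}$. This follows from Lemma~\ref{L:three} if $|A_j|\ge3$, and both sides are zero if $|A_j|=2$. Thus $g-g'\in L(f)$ by Lemma~\ref{L:strict}.
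\end{proof}

\begin{theorem}\label{T:left}
Let $f_1,\dots,f_s,g\in N$ and put $\mu(x)=\min_rv(f_r(x))$. Then $g\in L(f_1,\dots,f_s)$ if and only if both of the following hold.
\begin{enumerate}[{\rm (a)}]
\item $v(g(x))\ge\mu(x)$ for all $x\in V$.
\item If $|A_j|=2$ and $C$ is a coset of $V_j$ that every $f_r$ maps into $V_j$, then $g^C$ lies in the span of $f_1^C,\dots,f_s^C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L(f_1,\dots,f_s)$. The maps satisfying~(a) form a left ideal, since the $V_j$ are normal and the elements of $N$ are compatible. By Lemma~\ref{L:two}, so do the maps satisfying both (a) and~(b). This left ideal contains each $f_r$, and hence contains~$L$.

Conversely, suppose that $g$ satisfies (a) and~(b). For each coset $C$ as in~(b), choose a set $R(C)$ of indices with $g^C=\sum_{r\in R(C)}f_r^C$. Define $n_r\in N$ by its digits. The $j$th digit of $n_r(x)$ is $x_j$ if $C=x+V_j$ is a coset as in~(b) and $r\in R(C)$, and it is $0$ otherwise. Put
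\[
  g'=\sum_{r=1}^s\bigl(n_r(1+f_r)-n_r\bigr)\in L,
\]
where $1$ is the identity map. Suppose that $\mu(x)=j<\infty$ and $|A_j|=2$. Then $C=x+V_j$ is a coset as in~(b), and it contains $x+f_r(x)$. Thus $n_r(x+f_r(x))$ and $n_r(x)$ agree in their first $j-1$ digits. Their $j$th digits differ precisely when $r\in R(C)$ and $f_r(x)\notin V_{j+1}$. Therefore $g'(x)\equiv g(x)\pmod{V_{j+1}}$. Replacing $g$ by $g-g'$, we may assume that the inequality in~(a) is strict whenever $\mu(x)=j<\infty$ and $|A_j|=2$.

Now let $g_r(x)=g(x)$ if $r$ is the least index with $v(f_r(x))=\mu(x)$, and let $g_r(x)=0$ otherwise. We check that $g_r\in N$. Let $x\equiv y\pmod{V_j}$. If $\mu(x)<j$, then $x$ and $y$ have the same least index. Otherwise $\mu(x),\mu(y)\ge j$, so $g_r(x)$ and $g_r(y)$ lie in $V_j$. In both cases $g_r(x)\equiv g_r(y)\pmod{V_j}$. Lemma~\ref{L:weak} now gives $g_r\in L(f_r)$, and so $g=g_1+\dots+g_s\in L$.
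\end{proof}

Every left ideal is the union of its finitely generated left ideals, so Theorem~\ref{T:left} describes them all. When no factor has order~$2$, condition~(b) is vacuous and the group operation plays no part in the answer.

\section{Ideals and radicals}\label{S4}

The three subsections below deal with (1)~the lattice of ideals, (2)~the radicals, and (3)~finite-state automata.

\subsection{The lattice of ideals}
We measure by how much a map delays the inputs that start at time $i$. Factors of order~$2$ give rise to half-integer delays. For $i\in\NN$ put
\[
  \Lambda_i=\{i,i+1,i+2,\dots\}\cup\{j+\tfrac12\mid j>i\text{ and }|A_j|=2\}\cup\{\infty\}.
\]
For an integer $j\ge i$ or $j=\infty$, let $I(i,j)=\{f\in N\mid f(V_i)\subseteq V_j\}$. If $j+\frac12\in\Lambda_i$, let $I(i,j+\frac12)$ consist of those $f\in I(i,j)$ for which $f^C$ is constant for every coset $C$ of $V_j$ in $V_i$.

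Each $I(i,\lambda)$ is a left ideal, by Lemma~\ref{L:two} in the half-integer case. It is an ideal, because every element of $N$ maps $V_i$ into $V_i$ and maps each coset of $V_j$ into a coset of $V_j$. For fixed $i$ these ideals decrease as $\lambda$ increases, from $I(i,i)=N$ to their intersection $I(i,\infty)$.

\begin{definition}
A \emph{profile} is a non-decreasing function $\nu$ on $\NN$ with $\nu(i)\in\Lambda_i$ for all $i$. The profiles form a lattice $\mathcal P$ under the pointwise order. For $f\in N$, let $\nu_f(i)$ be the largest $\lambda\in\Lambda_i$ with $f\in I(i,\lambda)$.
\end{definition}

\begin{lemma}\label{L:profile}
We have $\{\nu_f\mid f\in N\}=\mathcal P$.
\end{lemma}

\begin{proof}
Let $f\in N$ and $\lambda=\nu_f(i)$. If $\lambda\in\Lambda_{i+1}$, then $f\in I(i+1,\lambda)$. Otherwise $\lambda=i$ or $\lambda=i+\frac32$. In the latter case $f$ is constant, and hence zero, on $V_{i+1}$ modulo $V_{i+2}$. In every case $\nu_f(i+1)\ge\lambda$, so $\nu_f$ is a profile.

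Conversely, let $\nu$ be a profile. Put $f(0)=0$, and for $v(x)=i<\infty$ put
\[
  f(x)=\begin{cases}x_j&\text{if $\nu(i)=j$ is an integer,}\\ c_j&\text{if $\nu(i)=j+\frac12$,}\\ 0&\text{if $\nu(i)=\infty$.}\end{cases}
\]
Then $f\in N$ by Lemma~\ref{L:make}(b). The values of $f$ on $\{x\mid v(x)=i\}$ show that $\nu_f(i)\le\nu(i)$. As $\nu$ is non-decreasing, $f$ maps $V_i$ into $V_{\lfloor\nu(i)\rfloor}$. Suppose that $\nu(i)=j+\frac12$, and let $C$ be a coset of $V_j$ in $V_i$. If $C\ne V_j$, then $v$ is constant on $C$, and $f$ either equals $c_j$ on $C$ or maps $C$ into $V_{j+1}$. Also $f(V_j)\subseteq V_{j+1}$, because $j+\frac12\notin\Lambda_j$ forces $\nu(j)\ge j+1$. So $f^C$ is always constant. Therefore $\nu_f=\nu$.
\end{proof}

A \emph{filter} of $\mathcal P$ is a non-empty subset that is closed upwards and under pointwise minima.

\begin{theorem}\label{T:ideals}
\begin{enumerate}[{\rm (a)}]
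\item The ideal generated by $f_1,\dots,f_s\in N$ is $\{g\in N\mid\nu_g\ge\nu\}$, where $\nu=\min_r\nu_{f_r}$.
\item The map $I\mapsto\{\nu_f\mid f\in I\}$ is an isomorphism from the lattice of ideals of $N$ onto the lattice of filters of $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)~The given set equals $\bigcap_iI(i,\nu(i))$, so it is an ideal, and it contains each $f_r$. For the reverse inclusion we construct two maps $n,n'\in N$.

Suppose that $\nu(i)<\infty$, and put $j=\lfloor\nu(i)\rfloor$. Choose $r$ with $\nu_{f_r}(i)=\nu(i)$, and choose $p_i\in V_i$ with $v(f_r(p_i))=j$. If moreover $\nu(i)=j>i$ and $|A_j|=2$, choose $q_i\in V_i$ such that $f_r^{q_i+V_j}$ is not constant. For $v(x)=i$ set
\begin{equation}\label{E:n}
  n(x)=p_i\qquad\text{and}\qquad n'(x)=q_i+x_j,
\end{equation}
and let $n$ and $n'$ be zero wherever this does not define them. They lie in $N$ by Lemma~\ref{L:make}(b).

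Let $\nu_g\ge\nu$. We show that $g$ lies in the left ideal generated by the $2s$ maps $f_rn$ and $f_rn'$, by checking the conditions of Theorem~\ref{T:left}. If $v(x)=i<\infty$, then $n(x),n'(x)\in V_i$, and the choice of $p_i$ gives $\mu(x)=\lfloor\nu(i)\rfloor$. Hence condition~(a) holds.

For condition~(b), let $|A_j|=2$ and let $C$ be a coset of $V_j$ on which $\mu\ge j$. Assume first that $C\ne V_j$. Then $v$ has a constant value $i<j$ on $C$, and $\nu(i)\ge j$. There are three cases.
\begin{enumerate}[(i)]
\item If $\nu(i)\ge j+1$, then $g^C=0$.
\item If $\nu(i)=j+\frac12$, then $g^C$ is constant, and some $(f_rn)^C$ is the non-zero constant.
\item If $\nu(i)=j$, then some $(f_rn)^C$ is the non-zero constant and some $(f_rn')^C$ is not constant. These two maps span the whole space.
\end{enumerate}
Assume now that $C=V_j$. As $g(0)=0$, the map $g^C$ is either zero or the identity of $A_j$. If it is the identity, then $\nu(j)=j$, and so some $(f_rn)^C$ is the identity too. Thus condition~(b) holds, and part~(a) is proved.

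(b)~Let $I$ be an ideal. By part~(a) and Lemma~\ref{L:profile}, the set $\mathcal F=\{\nu_f\mid f\in I\}$ is a filter and $I=\{g\mid\nu_g\in\mathcal F\}$. Conversely, for any filter $\mathcal F$ the set $\{g\mid\nu_g\in\mathcal F\}$ is the directed union of the ideals $\bigcap_iI(i,\nu(i))$ with $\nu\in\mathcal F$. So it is an ideal, and its set of profiles is $\mathcal F$. Both correspondences preserve inclusion.
\end{proof}

\subsection{The radicals}
We recall what we need from~\cite[Chapter~5]{Pilz}, for a zero-symmetric near-ring with identity. The radical $\J_2$ is the intersection of the annihilators of the $N$-groups of type~$2$, that is, of the non-zero monogenic $N$-groups with no proper non-zero $N$-subgroup. The radical $\J_{1/2}$ is the intersection of the maximal left ideals, and $\J_0$ is the largest ideal contained in $\J_{1/2}$. One has
\begin{equation}\label{E:chain}
  \J_0\subseteq\J_{1/2}\subseteq\J_1=\J_2.
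\end{equation}
The nil radical is the largest nil ideal. It contains the prime radical, which in turn contains every nilpotent ideal.

\begin{theorem}\label{T:radical}
\begin{enumerate}[{\rm (a)}]
\item $\J_0(N)=\J_{1/2}(N)=\J_1(N)=\J_2(N)=H$, and $H$ is also the intersection of the maximal ideals of $N$.
\item The prime radical and the nil radical of $N$ both equal
\[
  P=\{h\in H\mid h(V_i)=0\text{ for some $i\in\NN$}\}.
\]
\item $K=H$ if and only if $|A_j|\ge3$ for all $j\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)~Let $L$ be a left ideal with $L+H=N$, and write $1=l+h$ with $l\in L$ and $h\in H$. For $x\ne0$ we have $v(h(x))>v(x)$, and so $v(l(x))=v(x)<v(h(x))$. Lemma~\ref{L:strict} gives $h\in L(l)\subseteq L$. Hence $1\in L$ and $L=N$. It follows that $H$ lies in every maximal left ideal and in every maximal ideal. As $H$ is an ideal, $H\subseteq\J_0(N)$.

For the other inclusion we argue as in~\cite{BW}. By Lemma~\ref{L:make}(a), each $A_j$ is an $N$-group of type~$2$, and its annihilator is $I(j,j+1)$. Thus $\J_2(N)\subseteq\bigcap_jI(j,j+1)=H$, and~\eqref{E:chain} gives the equalities.

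It remains to see that $I(j,j+1)$ is a maximal ideal. It contains a map whose profile sends $j$ to $j+1$ and fixes all other integers. Any $f\notin I(j,j+1)$ has $\nu_f(j)=j$. By Theorem~\ref{T:ideals}(a) these two maps generate $N$.

(b)~A product of $i-1$ elements of $H$ maps $V$ into $V_i$. Hence the ideal $H\cap I(i,\infty)$ is nilpotent, and so $P$ lies in the prime radical. Now let $f\notin P$. Then either $\nu_f(i)=i$ for some $i$, or $\nu_f(i)<\infty$ for all $i$. Take $n$ as in~\eqref{E:n}, with $s=1$ and $f_1=f$. Then $v(fn(x))=\lfloor\nu_f(v(x))\rfloor$ for all $x\ne0$, so in both cases no power of $fn$ is zero. Thus $f$ lies in no nil ideal.

(c)~Let $\kappa(i)=i+\frac32$ if $|A_{i+1}|=2$, and let $\kappa(i)=i+1$ otherwise. Every delaying map $d$ satisfies $\nu_d\ge\kappa$. Equality holds for the delaying map given by $d(x)=c_{v(x)+1}$ for $x\ne0$. Theorem~\ref{T:ideals}(a) therefore gives $K=\{g\mid\nu_g\ge\kappa\}$. On the other hand, $H=\{g\mid\nu_g(i)\ge i+1\text{ for all }i\}$. By Lemma~\ref{L:profile}, these ideals are equal if and only if $\kappa(i)=i+1$ for all $i$.
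\end{proof}

Taking $V=G^\NN$ answers Question~\ref{Q}.

\begin{corollary}\label{C:answer}
Let $G$ be any non-trivial group. Then $\J_2(\PP(G))=H$ and $\PP(G)/\J_2(\PP(G))\cong M_0(G)^\NN$. Moreover, $K=\J_2(\PP(G))$ if and only if $|G|\ne2$.
\end{corollary}

\begin{example}
The cyclic group of order~$4$, the non-abelian group of order~$21$ and the non-abelian finite simple groups are not $J$-groups \cite{BBDFG}, but all of them satisfy $K=\J_2=H$. If $G=\ZZ/2\ZZ$, then the automaton $x\mapsto(0,x_1x_2,0,0,\dots)$ lies in the radical. Its profile takes the value $2$ at $1$, whereas $\kappa(1)=\frac52$, so it does not lie in $K$.
\end{example}

\begin{remark}\label{R:many}
The ideals $I(i,j)$ are the Noetherian quotients $(V_j:V_i)$. In contrast to the finite case~\cite{ACEKN}, their intersections are far from exhausting the ideals, even if no factor has order~$2$. For instance, $P\ne H$, although every $I(i,\lambda)$ that contains $P$ also contains $H$. Furthermore, each ultrafilter $\mathcal U$ on $\NN$ gives a different filter, consisting of the profiles $\nu$ with $\{i\mid\nu(i)>i\}\in\mathcal U$. Since $|\mathcal P|=2^{\aleph_0}$, the near-ring $\PP(G)$ has exactly $2^{2^{\aleph_0}}$ ideals, however large or small $G$ may be.
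\end{remark}

\subsection{Finite-state automata}
Let $\PP_{\rm fin}(G)$ be the subnear-ring of $\PP(G)$ consisting of the maps computed by a Mealy machine with finitely many states. Here $G$ may still be infinite. We define $K$, $H$ and $P$ inside this subnear-ring.

\begin{theorem}\label{T:finite}
Theorems~{\rm\ref{T:left}, \ref{T:ideals}} and~{\rm\ref{T:radical}} hold for $N=\PP_{\rm fin}(G)$, provided that $\mathcal P$ is replaced by the lattice of profiles $\nu$ for which the sequence $\nu(i)-i$ is eventually periodic. The quotient $N/H$ is the near-ring of eventually periodic sequences in $M_0(G)$.
\end{theorem}

\begin{proof}
We check that each auxiliary map in the proofs can be chosen finite-state. Take the digits of a sequence to be its entries, and let $c_j$ have one fixed non-zero entry in position $j$ and zeros elsewhere.

The maps $\pi_\varepsilon$, $\sigma_\varepsilon$, $\tau_\varepsilon$, $e$ and $d$ count the initial zeros modulo~$2$ at most, so they are finite-state. In Lemma~\ref{L:weak} we make the same choice for all $j$, and then $a_t$ and $h_t$ have one state.

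In Theorem~\ref{T:left} we run $f_1,\dots,f_s,g$ in parallel, and we record which $f_r$, if any, was the first to give a non-zero output. This computes the maps $g_r$. The maps $f_r^C$ and $g^C$ are the output maps of the states reached after the prefix defining $C$. So $R(C)$ can be chosen to depend only on these states, and then $n_r$ is finite-state.

The state of a finite-state machine $f$ after $i-1$ zeros is eventually periodic in $i$. It determines both $\nu_f(i)-i$ and the map induced by $f$ on $A_i$. Conversely, the maps in Lemmas~\ref{L:make}(a) and~\ref{L:profile} are finite-state when the given data are eventually periodic. Finally, in~\eqref{E:n} we may take $p_i$ and $q_i$ to consist of $i-1$ zeros, then a finite word, and then zeros. The word can be chosen to depend only on the states of $f_1,\dots,f_s$ after $i-1$ zeros. This makes $n$ and $n'$ finite-state.
\end{proof}

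\section{Compact and Lie \texorpdfstring{$J$}{J}-groups}\label{S5}

We now write groups multiplicatively. An element $k$ of a Hausdorff topological group $G$ is a \emph{witness} if there is a continuous map $f\colon G\to G$ with $f(xk)=xf(x)$ for all $x$, and $G$ is a \emph{$J$-group} if it has a witness. Dahmen~\cite{D} uses the equation $g(xk')=g(x)x$ instead. This defines the same groups, as one sees by putting $k'=k^{-1}$ and $g(x)=f(xk)^{-1}$. We write $G_0$ for the identity component of $G$.

For $m\ge1$, iterating the equation as in~\cite[Lemma~2.1]{BBDFG} gives $f(xk^m)=w_m(x)f(x)$, where
\begin{equation}\label{E:w}
  w_m(x)=xk^{m-1}\,xk^{m-2}\cdots xk\,x=\Bigl(\prod_{i=0}^{m-1}k^{s_i}xk^{-s_i}\Bigr)k^{\binom m2},
  \qquad s_i=im-\binom{i+1}2.
\end{equation}
If $k$ has finite order $m$, then $k^{\binom m2}=w_m(1)=1$, and so $m$ is odd \cite[Corollary~2.5]{BBDFG}. Linearizing~\eqref{E:w} produces a Gauss sum.

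\begin{lemma}\label{L:Gauss}
Let $\alpha$ be an automorphism of a finite-dimensional real vector space with $\alpha^m=1$ and $\sum_{i=0}^{m-1}\alpha^{s_i}=0$. Then every complex eigenvalue of $\alpha$ has even order.
\end{lemma}

\begin{proof}
Suppose that an eigenvalue $\zeta$ has odd order $d$. Then $d$ divides $m$, and $\binom{i+1}2$ has period $d$ modulo $d$. Hence $\sum_{i=0}^{m-1}\zeta^{s_i}=\frac md\gamma$, where $\gamma=\sum_{i=0}^{d-1}\zeta^{-\binom{i+1}2}$. However,
\[
  |\gamma|^2=\sum_{u=0}^{d-1}\zeta^{\binom{u+1}2}\sum_{i=0}^{d-1}\zeta^{ui}=d\ne0.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:compact}
\begin{enumerate}[{\rm (a)}]
\item If $G$ is a compact $J$-group with witness $k$, then $G_0$ is abelian. If $G_0\ne1$, then $k$ does not centralize $G_0$, and $G$ has an open normal subgroup of even index.
\item Every compact connected abelian group is the identity component of a compact $J$-group.
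\end{enumerate}
\end{theorem}

\begin{proof}
(a)~Let $\pi\colon G\to L$ be a continuous homomorphism onto a Lie group. Choose a neighbourhood $U$ of $1$ in $G$ such that $\pi(UU^{-1})$ contains no non-trivial subgroup. Since $G$ is compact and $w_m(x)=f(xk^m)f(x)^{-1}$, there is a neighbourhood $U'$ of $1$ such that $w_m(G)\subseteq U$ whenever $k^m\in U'$. By compactness there is an $m\ge1$ with $k^m\in U'$. For such an $m$ and all $j\in\ZZ$ we have
\[
  k^{jm}=w_m(k^j)w_m(1)^{-1}\in UU^{-1},
\]
and so $\pi(k)^m=1$. Thus $k$ has finite order in every Lie quotient of $G$. As $G$ is the inverse limit of these quotients, the closure of $\langle k\rangle$ is profinite.

We may therefore choose $m$ with $k^{jm}\in U'$ for all $j$. As $\pi(k)^m=1$, we have $\pi(w_m(x))^j=\pi(w_{jm}(x))\in\pi(U)$ for all $j\ge1$. Hence $\pi(w_m(x))=1$ for all $x\in G$. In other words, the word in~\eqref{E:w}, with $\pi(k)$ in place of $k$, vanishes identically on $L$. Differentiating at the identity gives $\sum_i\alpha^{s_i}=0$, where $\alpha=\Ad\,\pi(k)$. By Lemma~\ref{L:Gauss}, all eigenvalues of $\alpha$ have even order.

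In particular, $\alpha$ is an automorphism of finite order that fixes no non-zero vector. A Lie algebra with such an automorphism is solvable \cite{BM,Kreknin}. So the compact connected group $L_0=\pi(G_0)$ is abelian. This holds for all $\pi$, and hence $G_0$ is abelian.

If $G_0\ne1$, choose $\pi$ with $L_0\ne1$. Then $\alpha$ has even order, so $k$ does not centralize $G_0$. As $L_0$ is abelian, $\Ad$ factors through the finite group $L/L_0$, which therefore has even order.

(b)~Let $B$ be a compact connected abelian group. Write the group of $2$-adic integers multiplicatively as $Z=\{k^m\mid m\in\ZZ_2\}$, and let $k$ act on $B$ by inversion. Then $G=B\rtimes Z$ is compact and $G_0=B$. For $b\in B$ and $m\in\ZZ_2$ define
\[
  f(bk^m)=b^{\,\varepsilon(m)}k^{m(m-1)/2},
\]
where $\varepsilon(m)\in\{0,1\}$ is the residue of $m$ modulo~$2$. This map is continuous, and
\[
  bk^mf(bk^m)=b^{\,1+(-1)^m\varepsilon(m)}k^{m(m+1)/2}=b^{\,\varepsilon(m+1)}k^{m(m+1)/2}=f(bk^{m+1}).\qedhere
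\]
\end{proof}

Taking $B$ to be the circle group gives a compact $J$-group that is not profinite. On the other hand, part~(a) shows that a compact $J$-group is profinite if it is abelian, or if all of its finite continuous quotients have odd order. No metrizability assumption is needed.

Our last result reduces the problem for real Lie groups to the discrete groups studied in~\cite{BBDFG}.

\begin{theorem}\label{T:Lie}
Let $G$ be a Lie group with $G_0\ne1$. An element $k\in G$ is a witness if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $kG_0$ has infinite order in $G/G_0$;
\item $G_0$ is contractible, $\langle k\rangle$ is infinite and discrete, and $kG_0$ is a witness for $G/G_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $k$ is a witness and that $kG_0$ has finite order $n$. As $f$ maps components into components, $kG_0$ is a witness for $G/G_0$. In particular, $n$ is odd.

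Assume that $\langle k\rangle$ is not infinite and discrete. By Weil's lemma its closure $A$ is compact. The map $x\mapsto f(x)f(1)^{-1}$ satisfies the same equation as $f$, and it sends $k^m$ to $k^{\binom m2}$. So it preserves $A$, and $A$ is a compact abelian $J$-group. By Theorem~\ref{T:compact}(a), the Lie group $A$ is finite. Thus $k$ has finite order $m$, which is odd, and $w_m$ is identically~$1$. Differentiating~\eqref{E:w} and applying Lemma~\ref{L:Gauss} to $\Ad\,k$ gives $G_0=1$, a contradiction.

Next, a path from $k^n$ to $1$ in $G_0$ shows that the map $w_n(x)=f(xk^n)f(x)^{-1}$ from $G_0$ to $G_0$ is null-homotopic. Let $q\ge1$, and let $\alpha$ be the automorphism of $\pi_q(G_0)\otimes\mathbb R$ induced by conjugation by $k$. Then $\alpha^n=1$, because $k^n\in G_0$. Pointwise multiplication of maps induces addition on homotopy groups, so~\eqref{E:w} gives $\sum_{i=0}^{n-1}\alpha^{s_i}=0$. As $n$ is odd, Lemma~\ref{L:Gauss} shows that $\pi_q(G_0)\otimes\mathbb R=0$. Now $G_0$ is homotopy equivalent to a maximal compact subgroup, and a non-trivial compact connected Lie group has $\pi_1$ or $\pi_3$ infinite. Hence $G_0$ is contractible, and (ii) holds.

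Conversely, suppose that (i) holds. Then $\langle k\rangle$ permutes the components of $G$ freely. Put $f=1$ on one component in each orbit, and use the equation to extend $f$ continuously to the other components.

Finally, suppose that (ii) holds, and let $\bar f$ solve the equation in $G/G_0$. The set
\[
  E=\{(x,y)\in G\times G\mid yG_0=\bar f(xG_0)\}
\]
is invariant under the action of $\ZZ$ generated by $(x,y)\mapsto(xk,xy)$. This action is free and proper on the first factor. Hence $E/\ZZ\to G/\langle k\rangle$ is a fibre bundle with contractible fibre $G_0$ over a paracompact manifold, and so it has a continuous section. The preimage of this section in $E$ is the graph of a continuous map $f$ with $f(xk)=xf(x)$.
\end{proof}

\end{document}
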